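\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{question}[proposition]{Question}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm\itshape}
  {\endinnercustomthm}

\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ov}[1]{\overline{#1}}
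\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\chara}{char}

\begin{document}

\title[The Golod property of integral closures]{Mixed sums and derivatives of rational powers with applications to the Golod property of integral closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the integral closure of a strongly Golod ideal is strongly Golod, answering a question of Huneke. The proof controls the derivatives of the rational powers of an ideal by expanding a mixed sum and translating the variables. As an application, for every nonzero proper homogeneous ideal $I$ of a polynomial ring in characteristic zero, the filtration $\{\ov{I^k}\}$ is Tor-vanishing, and $\ov{I^\alpha}$ is Golod for every rational $\alpha\ge 2$. For arbitrary $I$, the Golod property of $\ov{I^k}$ was known when $k$ exceeds the number of variables. We show that the conclusion fails for every exponent $0<\alpha<2$, which answers a question of De Stefani, and that it fails for $\alpha=2$ in every positive characteristic, even for the ideal of a smooth projective variety.
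\end{abstract}

\maketitle

\section{Introduction}

Powers of ideals often define rings with extremal homological behavior. Let $R=\K[x_1,\dots,x_n]$ be a positively graded polynomial ring with homogeneous maximal ideal $\m$. A homogeneous ideal $I\subseteq\m^2$ is called \emph{Golod} if the Betti numbers of $\K$ over $R/I$ are as large as the Betti numbers of $I$ over $R$ allow. Herzog, Welker and Yassemi \cite{HWY} showed that all sufficiently high powers of an ideal are Golod. In characteristic zero, Herzog and Huneke \cite{HH} found a differential criterion. They call $I$ \emph{strongly Golod} if $\partial(I)^2\subseteq I$, where $\partial(I)$ is generated by the partial derivatives of the elements of $I$. They proved that such ideals are Golod, and deduced that $I^k$ and $I^{(k)}$ are Golod for all $k\ge2$. On the other hand, De Stefani \cite{DS} showed that a product of two ideals need not be Golod. For recent developments, see \cite{BCD,LV}.

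Much less is known about integral closures. In characteristic zero, the ideal $\ov{I^k}$ is strongly Golod for $k\ge n+1$ by \cite[Theorem 2.11]{HH}. In any characteristic, Ahangari Maleki \cite[Theorem 3.3]{AM} showed that $\ov{I^k}$ is Golod once $k$ is at least $2n$ and exceeds a further bound depending on $I$. To our knowledge these are the best results for arbitrary ideals, and neither reaches small powers. For monomial ideals, the strongly Golod property passes to the integral closure \cite[Proposition 3.1]{HH}, and $\ov{I^k}$ is Golod for $k\geq 2$ in every characteristic \cite{HM}. De Stefani \cite[Section 3]{DS} extended the characteristic zero statements to the rational powers $\ov{I^\alpha}$ of monomial ideals. This leaves the following questions.

\begin{question}\label{q:main}
Let $I\subseteq R$ be a nonzero proper homogeneous ideal, and let $\chara\K=0$.
\begin{enumerate}
\item \textup{(Huneke; see \cite[Problem 6.19]{MP})} If $I$ is strongly Golod, is $\ov I$ Golod, or even strongly Golod? In particular, is $\ov{I^k}$ Golod for every $I$ and every $k\ge2$?
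\item \textup{(De Stefani \cite[Section 3]{DS})} Is $\ov{I^{3/2}}$ always Golod, at least when $I$ is a monomial ideal?
\end{enumerate}
\end{question}

We answer both questions. Our starting point is the work of Chau, Das, Roy and Saha \cite{CDRS} on squarefree powers. Building on \cite{HNTT,NV}, they treat powers as an abstract filtration whose axioms include a derivative condition and a binomial expansion for mixed sums. The derivative condition makes the filtration Tor-vanishing, and Tor-vanishing governs the homology of the mixed sums. We apply this scheme to the rational powers of an arbitrary ideal. In this setting the derivative condition is the difficult one, and we deduce it from the binomial expansion. For example, if $I$ is strongly Golod and $t$ is a new variable, then the integral closure of the mixed sum $I+(t^2)$ is invariant under the translations $x_i\mapsto x_i+t$. Comparing the coefficients of $t$ then gives $\partial(\ov I)\subseteq\ov{I^{1/2}}$.

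To make this quantitative, we attach to $I$ a rational number $0<\tau(I)\le1$, which we call its \emph{derivative exponent} (Definition \ref{def:tau}). Our main general result is the following.

\begin{customthm}{\ref{thm:general}}
Let $\chara\K=0$, let $I$ be a nonzero proper homogeneous ideal, and let $\alpha>0$ be rational. Then $\partial(\ov{I^\alpha})\subseteq\ov{I^{\alpha-\tau(I)}}$, and the inclusion $\ov{I^\alpha}\subseteq\ov{I^{\alpha-\tau(I)}}$ is Tor-vanishing. If $\alpha\ge2\tau(I)$, then $\ov{I^\alpha}$ is strongly Golod.
\end{customthm}

This settles Question \ref{q:main}(1) in its stronger form.

\begin{customthm}{\ref{thm:huneke}}
Let $\chara\K=0$ and let $I$ be a nonzero proper homogeneous ideal.
\begin{enumerate}
\item The ideal $\ov I$ is strongly Golod if and only if $\partial(I)^2\subseteq\ov I$. In particular, if $I$ is strongly Golod, then so is $\ov I$.
\item The ideal $\ov{I^\alpha}$ is strongly Golod, and hence Golod, for every rational $\alpha\ge2$.
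\end{enumerate}
\end{customthm}

Thus the bound $k\ge n+1$ of Herzog and Huneke is replaced by $k\geq 2$. We also obtain exact formulas for the depth and regularity of integral closures of powers of a large class of sums (Corollary \ref{cor:sums}).

We then investigate the sharpness of Theorem \ref{thm:huneke}(2). Here mixed sums are used in the opposite direction, since a failure of Tor-vanishing on both summands produces a nonzero product in Koszul homology (Lemma \ref{lem:obstruction}). We find that the exponent $2$ cannot be lowered, so Question \ref{q:main}(2) has a negative answer. We also find that the hypothesis on the characteristic cannot be removed.

\begin{customthm}{\ref{thm:threshold}}
For every field $\K$ and every rational number $0<\alpha<2$, there is a monomial ideal $I\subseteq\m^2$ in a polynomial ring over $\K$ such that $\ov{I^\alpha}$ is not Golod.
\end{customthm}

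\begin{customthm}{\ref{thm:segre}}
Let $\chara\K=p>0$, and let $N\ge4$ satisfy $N\equiv1\pmod p$. Let $Q$ be the ideal of the Segre variety $\PP^{N-1}\times\PP^{N-1}$, embedded in a hyperplane of $\PP^{N^2}$. Then $\ov{Q^2}$ is not Golod.
\end{customthm}

Some of our tools have antecedents in other areas. The use of Taylor homomorphisms to study integral closures goes back to Seidenberg \cite{Se}. The compatibility of differential operators with integral closure is known in resolution of singularities, through the work of Hironaka, Kawanoue \cite{Ka} and Villamayor \cite{Vi}. Proposition \ref{prop:translation} is a form of that principle, and we do not claim it as new. We have not seen it applied to Golod rings.

This paper is organized as follows. In Section \ref{sec:prelim}, we recall the necessary facts on rational powers and Koszul homology, and expand the rational powers of a mixed sum. In Section \ref{sec:main}, we introduce the derivative exponent and prove Theorem \ref{thm:general}. Its applications, including the answer to Huneke's question, are in Section \ref{sec:app}. Sections \ref{sec:threshold} and \ref{sec:segre} treat exponents less than two and positive characteristic, respectively.

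\section{Preliminaries and basic results}\label{sec:prelim}

Throughout, $R$, $A$ and $B$ denote positively graded polynomial rings in finitely many variables over a field $\K$. Ideals of $A$ and of $B$ are identified with their extensions to $A\otimes_\K B$. We refer to \cite{Av,SH} for undefined terminology.

\subsection{Rational powers}

Let $I\subseteq R$ be a nonzero proper ideal. For positive integers $a,b$ and $\alpha=a/b$, the \emph{rational power} of $I$ of exponent $\alpha$ is
\[
\ov{I^\alpha}\coloneqq\{f\in R\mid f^b\in\ov{I^a}\}.
\]
For $\alpha\le0$ we set $\ov{I^\alpha}=R$. By a \emph{valuation} of $R$ we mean a real-valued valuation of its fraction field that is nonnegative on $R$.

\begin{lemma}[{\cite[Chapter 10]{SH}}]\label{lem:valuative}
There are integer-valued valuations $v_1,\dots,v_r$ of $R$ with $v_i(I)>0$, the Rees valuations of $I$, such that the following are equivalent for $f\in R$ and $\alpha\in\mathbb Q$:
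\begin{enumerate}[label=\textup{(\roman*)}]
\item $f\in\ov{I^\alpha}$;
\item $v(f)\ge\alpha\, v(I)$ for every valuation $v$ of $R$;
\item $v_i(f)\ge\alpha\, v_i(I)$ for $i=1,\dots,r$.
\end{enumerate}
\end{lemma}

We set $\ord_I(f)\coloneqq\min_i v_i(f)/v_i(I)$, so that $\ov{I^\alpha}=\{f\mid\ord_I(f)\ge\alpha\}$. The following consequences will be used repeatedly.
\begin{enumerate}[label=(R\arabic*)]
\item Each $\ov{I^\alpha}$ is an ideal, and $\ov{I^\alpha}\cdot\ov{I^\beta}\subseteq\ov{I^{\alpha+\beta}}$.
\item There is an integer $e\geq 1$ such that $e\cdot\ord_I(f)\in\mathbb Z$ for all $f\neq0$. Moreover, $\ord_I(f^m)=m\ord_I(f)$ for $m\geq 1$.
\item Let $\varphi\colon R\to R'$ be an injective homomorphism of polynomial rings. If $\varphi(I)\subseteq\ov{J^\gamma}$ with $\gamma>0$, then $\varphi(\ov{I^\alpha})\subseteq\ov{J^{\alpha\gamma}}$ for all $\alpha$.
\end{enumerate}
Property (R3) follows by pulling back valuations along $\varphi$. If $I$ is homogeneous, then so is $\ov{I^\alpha}$. Indeed, $\ov{I^a}$ is homogeneous, so $f^b\in\ov{I^a}$ implies the same for the top-degree component of $f$, and we can induct on the number of components.

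\subsection{Koszul homology and Golod ideals}

Let $K^R$ be the Koszul complex on the variables of $R$, and let $e_x\in K^R_1$ be the basis element corresponding to a variable $x$. For a graded module $M$, we write $H_i(M)=H_i(K^R\otimes_R M)=\Tor_i^R(\K,M)$. A homogeneous ideal $I\subseteq\m^2$ is \emph{Golod} if
\[
\sum_{i\ge0}\dim_\K\Tor_i^{R/I}(\K,\K)\,z^i=\frac{(1+z)^n}{1-\sum_{i\ge1}\dim_\K H_i(R/I)\,z^{i+1}},\qquad n=\dim R.
\]
In that case, every product of two classes of positive homological degree in the algebra $H_\bullet(R/I)$ is zero; see \cite[Section 5.2]{Av}.

An inclusion $I\subseteq J$ of homogeneous ideals is \emph{Tor-vanishing} if $H_i(I)\to H_i(J)$ is zero for all $i\ge0$. When $J$ is proper, this holds if and only if $H_i(R/I)\to H_i(R/J)$ is zero for all $i\ge1$.

\begin{lemma}\label{lem:criteria}
Let $\chara\K=0$, and let $I\subseteq J$ be homogeneous ideals of $R$ with $I$ proper.
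\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(\cite[Proposition 3.5]{AM})} If $\partial(I)\subseteq J$, then the inclusion $I\subseteq J$ is Tor-vanishing.
\item \textup{(\cite[Theorem 1.1]{HH})} If $\partial(I)^2\subseteq I$, then $I$ is Golod.
\end{enumerate}
\end{lemma}

The next lemma is the source of both of our counterexamples.

\begin{lemma}\label{lem:obstruction}
Let $\fa'\subseteq\fa$ be homogeneous ideals of $A$, and let $\fb'\subseteq\fb$ be homogeneous ideals of $B$, all contained in the squares of the homogeneous maximal ideals. Suppose that neither inclusion is Tor-vanishing. Then no homogeneous ideal $L$ of $R=A\otimes_\K B$ with $\fa'+\fb'\subseteq L\subseteq\fa+\fb$ is Golod.
\end{lemma}

\begin{proof}
Choose $z\in K^A_i$ with $i\ge1$ that is a cycle modulo $\fa'$ and has a nonzero class in $H_i(A/\fa)$. Choose $w\in K^B_j$ with $j\ge 1$ in the same way for $\fb'\subseteq\fb$. Both $z$ and $w$ are cycles in $K^R\otimes_R R/L$. The product of their classes maps to the nonzero element $[z]\otimes[w]$ of
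\[
H_\bullet(R/(\fa+\fb))\cong H_\bullet(A/\fa)\otimes_\K H_\bullet(B/\fb).
\]
Hence this product is nonzero in $H_\bullet(R/L)$.
\end{proof}

\subsection{Mixed sums}

A \emph{filtration} of $A$ is a decreasing sequence of ideals $\{I_i\}_{i\ge0}$ such that $I_0=A$ and $I_1$ is nonzero and proper. A filtration by homogeneous ideals is \emph{Tor-vanishing} if every inclusion $I_i\subseteq I_{i-1}$ is Tor-vanishing. Given a filtration $\{J_j\}$ of $B$, the \emph{mixed sums} are the ideals $Q_s=\sum_{i+j=s}I_iJ_j$ of $A\otimes_\K B$.

The following binomial expansion was studied for monomial ideals in \cite{BH} and for classes of invariant ideals in \cite{BDHM}. We need it for arbitrary ideals, so we include a proof.

\begin{proposition}\label{prop:binomial}
Let $I\subseteq A$ and $J\subseteq B$ be nonzero proper ideals. Assume either that $\K$ is perfect, or that $B=\K[t]$ and $J=(t^b)$. Then for every rational $\alpha>0$,
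\[
\ov{(I+J)^\alpha}=\sum_{\substack{\beta+\gamma=\alpha\\ \beta,\gamma\in\mathbb Q_{\ge0}}}\ov{I^\beta}\cdot\ov{J^\gamma}.
\]
\end{proposition}

\begin{proof}
The inclusion $\supseteq$ follows from (R1) and (R3). For the converse, choose $e$ as in (R2) for both $I$ and $J$, and such that $a=e\alpha$ is an integer. Put $I_i=\ov{I^{i/e}}$ and $J_j=\ov{J^{j/e}}$, and let $Q_s$ be the mixed sums. We have $Q_sQ_{s'}\subseteq Q_{s+s'}$ and $I+J\subseteq Q_e$. It suffices to show that $\ov{(I+J)^\alpha}\subseteq Q_a$.

By (R2), the graded rings $G=\bigoplus_i I_i/I_{i+1}$ and $G'=\bigoplus_j J_j/J_{j+1}$ have no nonzero homogeneous nilpotent elements, so they are reduced. Choosing vector space complements of $I_{i+1}$ in $I_i$ and of $J_{j+1}$ in $J_j$, we see that
\[
\bigoplus_{s\geq 0}Q_s/Q_{s+1}\cong G\otimes_\K G'.
\]
This ring is reduced. If $\K$ is perfect, this is a standard fact about tensor products, and in the other case $G'$ is a polynomial ring in one variable.

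Suppose that $f\in\ov{(I+J)^\alpha}$ lies in $Q_s\setminus Q_{s+1}$ for some $s<a$. The element $g=f^e\in Q_{es}$ is integral over $(I+J)^a\subseteq Q_{ea}$. An equation of integral dependence of degree $m$ gives
\[
g^m\in\sum_{i=1}^mQ_{eai}\,Q_{es(m-i)}\subseteq Q_{esm+1}.
\]
Thus the nonzero class of $f$ in $Q_s/Q_{s+1}$ is nilpotent, a contradiction.
\end{proof}

\begin{corollary}\label{cor:expansion}
Let $I\subseteq R$ be a nonzero proper ideal, let $a,b\ge1$ be integers, and set $L=I^a+(t^b)\subseteq R[t]$. Then for every rational $\alpha>0$,
\[
\ov{L^{\alpha/a}}=\bigoplus_{j\ge0}\ov{I^{\alpha-ja/b}}\;t^j.
\]
\end{corollary}

\begin{proof}
We have $\ov{(I^a)^\beta}=\ov{I^{a\beta}}$ and $\ov{(t^b)^\gamma}=(t^{\lceil b\gamma\rceil})$. In Proposition \ref{prop:binomial}, the summands that contribute to the coefficient of $t^j$ are those with $\gamma\le\min\{j/b,\alpha/a\}$. The largest contribution is $\ov{I^{\alpha-ja/b}}$.
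\end{proof}

\section{Translations, derivative exponent and the Golod property}\label{sec:main}

In this section, we derive the derivative condition for rational powers from the expansion of mixed sums. For $1\le i\le n$, let $\sigma_i\colon R\to R[t]$ be the injective $\K$-algebra homomorphism that sends $x_i$ to $x_i+t$ and fixes the other variables. Write
\[
\sigma_i(f)=\sum_{j\ge0}\partial_i^{[j]}(f)\,t^j .
\]
Then $\partial_i^{[1]}=\partial_i$ is the partial derivative with respect to $x_i$, and $\partial_i^{[j-1]}\circ\partial_i=j\,\partial_i^{[j]}$ for $j\geq 1$. The first step is valid in every characteristic.

\begin{proposition}\label{prop:translation}
Let $I=(f_1,\dots,f_r)$ be a nonzero proper ideal, and let $\theta>0$ be rational. Suppose that $\partial_i^{[j]}(f_l)\in\ov{I^{1-j\theta}}$ for all $i,j,l$. Then
\[
\partial_i^{[j]}\big(\ov{I^\alpha}\big)\subseteq\ov{I^{\alpha-j\theta}}
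\]
for all $i,j$ and all rational $\alpha$.
\end{proposition}

\begin{proof}
We may assume that $\alpha>0$. Write $\theta=a/b$, and consider the mixed sum $L=I^a+(t^b)$. By Corollary \ref{cor:expansion}, the hypothesis says that $\sigma_i(f_l)\in\ov{L^{1/a}}$ for all $l$. Hence $\sigma_i(I)\subseteq\ov{L^{1/a}}$. By (R3) and Corollary \ref{cor:expansion} again,
\[
\sigma_i\big(\ov{I^\alpha}\big)\subseteq\ov{L^{\alpha/a}}=\bigoplus_{j\ge0}\ov{I^{\alpha-j\theta}}\;t^j .
\]
The assertion follows by comparing the coefficients of $t^j$.
\end{proof}

For the rest of this section, $\chara\K=0$ and $I$ is a nonzero proper homogeneous ideal. We introduce an invariant that involves only first derivatives.

\begin{definition}\label{def:tau}
The \emph{derivative exponent} of $I$ is
\[
\tau(I)\coloneqq1-\min\{\ord_I(g)\mid g\in\partial(I)\}.
\]
Equivalently, $\tau(I)$ is the least rational number $\tau$ such that $\partial(I)\subseteq\ov{I^{1-\tau}}$.
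\end{definition}

The minimum exists by (R2), and clearly $\tau(I)\le1$. A nonzero homogeneous element of least degree in $I$ has a nonzero partial derivative. This derivative has smaller degree, so it does not belong to $\ov I$. Hence $\tau(I)>0$.

The next lemma shows that, in characteristic zero, the first derivatives control all the others.

\begin{lemma}\label{lem:first-order}
If $I=(f_1,\dots,f_r)$, then $\partial_i^{[j]}(f_l)\in\ov{I^{1-j\tau(I)}}$ for all $i,j,l$.
\end{lemma}

\begin{proof}
Set $\tau=\tau(I)$. Only finitely many of the polynomials $\partial_i^{[j]}(f_l)$ with $j\ge1$ are nonzero. Let $\theta$ be the largest of $\tau$ and the corresponding rational numbers
\begin{equation}\label{eq:slopes}
\frac{1-\ord_I\big(\partial_i^{[j]}(f_l)\big)}{j}.
\end{equation}
We must show that $\theta=\tau$. The hypothesis of Proposition \ref{prop:translation} holds for $\theta$. Applying its conclusion to $\partial_i(f_l)\in\ov{I^{1-\tau}}$, we obtain
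\[
\partial_i^{[j]}(f_l)=\frac1j\,\partial_i^{[j-1]}\big(\partial_i(f_l)\big)\in\ov{I^{1-\tau-(j-1)\theta}}\qquad\text{for all } j\ge1.
\]
So the number \eqref{eq:slopes} is at most $(\tau+(j-1)\theta)/j$. If $\theta>\tau$, then all the numbers \eqref{eq:slopes} are strictly smaller than $\theta$, which contradicts the choice of $\theta$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:general}
Let $\chara\K=0$, let $I$ be a nonzero proper homogeneous ideal, and let $\alpha>0$ be rational. Then $\partial(\ov{I^\alpha})\subseteq\ov{I^{\alpha-\tau(I)}}$, and the inclusion $\ov{I^\alpha}\subseteq\ov{I^{\alpha-\tau(I)}}$ is Tor-vanishing. If $\alpha\ge2\tau(I)$, then $\ov{I^\alpha}$ is strongly Golod.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:first-order}, Proposition \ref{prop:translation} applies with $\theta=\tau(I)$. Its case $j=1$ is the first assertion, and the second follows from Lemma \ref{lem:criteria}(i). If $\alpha\ge2\tau(I)$, then (R1) gives
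\[
\partial\big(\ov{I^\alpha}\big)^2\subseteq\ov{I^{2\alpha-2\tau(I)}}\subseteq\ov{I^\alpha}.\qedhere
\]
\end{proof}

\begin{remark}
Taking $\alpha=1$ shows that $\tau(\ov I)=\tau(I)$. The loss $\tau(I)$ in Theorem \ref{thm:general} is therefore the smallest possible. For example, if $I=(x_1^d,\dots,x_n^d)$, then $\tau(I)=1/d$ and $\ov{I^\alpha}=\m^{\lceil d\alpha\rceil}$. In this case the first inclusion of the theorem is an equality for every $\alpha>0$.
\end{remark}

\section{Applications to integral closures of powers}\label{sec: app}\label{sec:app}

We first answer Huneke's question.

\begin{theorem}\label{thm:huneke}
Let $\chara\K=0$ and let $I$ be a nonzero proper homogeneous ideal.
\begin{enumerate}
\item The ideal $\ov I$ is strongly Golod if and only if $\partial(I)^2\subseteq\ov I$. In particular, if $I$ is strongly Golod, then so is $\ov I$.
\item The ideal $\ov{I^\alpha}$ is strongly Golod, and hence Golod, for every rational $\alpha\ge2$.
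\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $\ov I$ is strongly Golod, then $\partial(I)^2\subseteq\partial(\ov I)^2\subseteq\ov I$. Conversely, suppose that $\partial(I)^2\subseteq\ov I$. Then $g^2\in\ov I$ for each $g\in\partial(I)$, so $\partial(I)\subseteq\ov{I^{1/2}}$ and $\tau(I)\le1/2$. Now apply Theorem \ref{thm:general} with $\alpha=1$.

(2) Since $\tau(I)\le1$, this follows from Theorem \ref{thm:general} and Lemma \ref{lem:criteria}(ii).
\end{proof}

The same argument covers intermediate ideals, and it gives a better range for radical ideals.

\begin{corollary}\label{cor:more}
Let $\chara\K=0$ and let $I$ be a nonzero proper homogeneous ideal.
\begin{enumerate}
\item The filtration $\{\ov{I^k}\}_{k\ge0}$ is Tor-vanishing.
\item For $k\ge2$, every homogeneous ideal $L$ with $\ov{I^{2k-2}}\subseteq L\subseteq\ov{I^k}$ is strongly Golod.
\item If $I$ is radical, then $\ov{I^\alpha}$ is strongly Golod for every rational $\alpha>1$.
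\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:general}, we have $\partial(\ov{I^\alpha})\subseteq\ov{I^{\alpha-1}}$ for all $\alpha>0$. Together with Lemma \ref{lem:criteria}(i), this gives (1). For (2), we have $\partial(L)^2\subseteq\ov{I^{2k-2}}\subseteq L$. For (3), we may assume that $1<\alpha<2$. Then $\partial(\ov{I^\alpha})\subseteq\ov{I^{\alpha-1}}\subseteq\sqrt I=I$, and $I^2\subseteq\ov{I^\alpha}$.
\end{proof}

Corollary \ref{cor:more}(1) makes the theory of mixed sums available for integral closures. Formulas of the following kind were obtained for monomial ideals in \cite{BH,MT}.

\begin{corollary}\label{cor:sums}
Let $\chara\K=0$, let $A$ and $B$ be standard graded, and set $R=A\otimes_\K B$. Let $I\subseteq A$ and $J\subseteq B$ be nonzero proper homogeneous ideals such that $\gr_J(B)$ is reduced. Then for all $k\ge1$,
\begin{align*}
\depth R/\ov{(I+J)^k}&=\min\big\{\depth A/\ov{I^{k-i}}+\depth B/J^i+1,\ \depth A/\ov{I^{k-j+1}}+\depth B/J^j\big\},\\
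\reg R/\ov{(I+J)^k}&=\max\big\{\reg A/\ov{I^{k-i}}+\reg B/J^i+1,\ \reg A/\ov{I^{k-j+1}}+\reg B/J^j\big\},
\end{align*}
where $i$ ranges over $1,\dots,k-1$ and $j$ ranges over $1,\dots,k$.
\end{corollary}

\begin{proof}
Suppose that $f\in\ov{J^\gamma}$ lies in $J^s\setminus J^{s+1}$ for some $s<\gamma$. As in the proof of Proposition \ref{prop:binomial}, the class of $f$ in $\gr_J(B)$ is then nilpotent, which is impossible. Hence $\ov{J^\gamma}=J^{\lceil\gamma\rceil}$ for all $\gamma\ge0$, and Proposition \ref{prop:binomial} gives
\[
\ov{(I+J)^k}=\sum_{j=0}^k\ov{I^{k-j}}\,J^j.
\]
This is a mixed sum of the filtrations $\{\ov{I^i}\}$ and $\{J^j\}=\{\ov{J^j}\}$, which are Tor-vanishing by Corollary \ref{cor:more}(1). By \cite[Theorem 5.3]{HNTT}, the two displayed formulas hold for the mixed sums of any two Tor-vanishing filtrations.
\end{proof}

\section{Rational powers of exponent less than two}\label{sec:threshold}

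In this section, we show that the range $\alpha\ge2$ in Theorem \ref{thm:huneke}(2) is optimal. The Koszul cycles below have the same shape as those in De Stefani's non-Golod products \cite[Section 2]{DS}. The additional task is to bound a rational power from both sides.

\begin{theorem}\label{thm:threshold}
For every field $\K$ and every rational number $0<\alpha<2$, there is a monomial ideal $I\subseteq\m^2$ in a polynomial ring over $\K$ such that $\ov{I^\alpha}$ is not Golod.
\end{theorem}

\begin{proof}
The length and the right endpoint of the interval $[\,q(\alpha-1)+1,\ q\alpha/2)$ both tend to infinity with $q$. So there are integers $q\ge2$ and $r\ge1$ such that
\begin{equation}\label{eq:qr}
\frac{2r}{q}<\alpha\le1+\frac{r-1}{q}.
\end{equation}
Let $A=\K[x_i,y_i\mid1\le i\le r]$, $B=\K[x_i,y_i\mid r<i\le2r]$ and $R=A\otimes_\K B$. Set
\[
I=(x_i^q,\ x_iy_i\mid1\le i\le2r)\subseteq R.
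\]
In $A$, consider the ideals
\[
\fa'=x_1\cdots x_r\,(y_1,\dots,y_r)\ \subseteq\ \fa=(x_i^2,\ x_iy_i\mid1\le i\le r),
\]
and define $\fb'\subseteq\fb$ in $B$ in the same way. We verify the hypotheses of Lemma \ref{lem:obstruction} for $L=\ov{I^\alpha}$.

\smallskip
\noindent\textbf{Claim 1:} The inclusions $\fa'\subseteq\fa$ and $\fb'\subseteq\fb$ are not Tor-vanishing.

The element $z=x_1e_{y_1}\wedge\dots\wedge x_re_{y_r}\in K^A_r$ is a cycle modulo $\fa'$. The ring $A/\fa$ is the tensor product of the rings $\K[x_i,y_i]/(x_i^2,x_iy_i)$. In the first Koszul homology of the $i$th factor, $x_ie_{y_i}$ represents the minimal generator $x_iy_i$, so its class is nonzero. By the K\"unneth formula, the class of $z$ in $H_r(A/\fa)$ is nonzero. The same argument applies to $B$.

\smallskip
\noindent\textbf{Claim 2:} We have $\fa'+\fb'\subseteq\ov{I^\alpha}\subseteq\fa+\fb$.

Each generator of $\fa'+\fb'$ is the product of some $x_jy_j\in I$ and $r-1$ variables $x_i\in\ov{I^{1/q}}$. It therefore belongs to $\ov{I^{1+(r-1)/q}}$, which is contained in $\ov{I^\alpha}$ by \eqref{eq:qr}.

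For the second inclusion, let $u$ be a monomial outside $\fa+\fb$. Define a monomial valuation $v$ by
\[
\big(v(x_i),v(y_i)\big)=\begin{cases}(1/q,\,1)&\text{if } x_i\mid u,\\ (1,\,0)&\text{otherwise.}\end{cases}
\]
Then $v(I)\ge1$. If $x_i\mid u$, then $x_i^2\nmid u$ and $y_i\nmid u$. Hence $v(u)\le2r/q<\alpha$. By Lemma \ref{lem:valuative}, the monomial $u$ does not occur in any element of $\ov{I^\alpha}$. This proves Claim 2.

\smallskip
The theorem now follows from Lemma \ref{lem:obstruction}.
\end{proof}

\begin{remark}
For $\alpha=3/2$, condition \eqref{eq:qr} holds with $q=6$ and $r=4$. Thus $I=(x_i^6,\ x_iy_i\mid1\le i\le8)$ gives a negative answer to both parts of Question \ref{q:main}(2). By Corollary \ref{cor:more}(3), there is no squarefree example in characteristic zero.
\end{remark}

\section{Integral closure of the second power in positive characteristic}\label{sec:segre}

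Proposition \ref{prop:translation} holds in every characteristic, so it is natural to ask whether $\ov{I^2}$ is always Golod. We show that this is not so. It was noted in \cite{DNS} that the inclusion $I^2\subseteq I$ need not be Tor-vanishing in characteristic two. We need such a failure that persists after taking integral closures, and we find it in a prime ideal.

Throughout this section, $\chara\K=p>0$, and $N\ge4$ is an integer with $p\mid N-1$. Let $R=\K[x_{ij}\mid1\le i,j\le N]$ be standard graded, and let $P$ be the ideal of $2\times2$ minors of the matrix $(x_{ij})$. It is the kernel of the map $x_{ij}\mapsto u_iv_j$. Set
\[
X=\Proj R/P=\PP^{N-1}\times\PP^{N-1},\qquad Y=\Proj R/P^2,\qquad d=\dim R/P=2N-1.
\]
Let $L$ be the ideal generated by the forms of degree at least $4$ in $P^2:\m^\infty$, and put $M=R/L$. The sheaf associated to $M$ is $\OO_Y$.

\begin{lemma}\label{lem:L}
We have $L\subseteq\ov{P^2}\subseteq P$.
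\end{lemma}

\begin{proof}
The second inclusion holds because $P$ is prime. Let $g\in P^2:\m^\infty$ be a form of degree $s\ge4$, and let $v$ be a valuation of $R$. Choose a variable $x$ of least value. Then $g/x^s$ is a linear combination of elements $hh'/x^4$, where $h$ and $h'$ are minors, with coefficients in $\K[x_{ij}/x]$. These coefficients have nonnegative value. Hence $v(g)\ge2v(P)+(s-4)v(x)\ge2v(P)$, and Lemma \ref{lem:valuative} applies.
\end{proof}

\begin{lemma}\label{lem:intermediate}
We have $H^j_\m(M)_{N-j}=0$ for $0\le j<d$.
\end{lemma}

\begin{proof}
The module $H^0_\m(M)=(P^2:\m^\infty)/L$ is concentrated in degrees at most $3$. Since $N\ge4$, the case $j=0$ follows.

For the other cases, let $\Omega$ be the cotangent bundle of $\PP^{N-1}$. The conormal bundle of $X$ is $\Omega\boxtimes\Omega$, so for each $s\in\mathbb Z$ there is an exact sequence
\begin{equation}\label{eq:conormal}
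0\to\Omega(s)\boxtimes\Omega(s)\to\OO_Y(s)\to\OO_X(s)\to0.
\end{equation}
Here the minor $x_{ik}x_{i'k'}-x_{ik'}x_{i'k}$ corresponds to the section
\[
(u_i\,du_{i'}-u_{i'}\,du_i)\boxtimes(v_k\,dv_{k'}-v_{k'}\,dv_k).
\]
By the Euler sequence and the Koszul complex, the forms $u_i\,du_{i'}-u_{i'}\,du_i$ generate the module $\bigoplus_sH^0(\Omega(s))$. Hence $P_s\to H^0(\Omega(s)\boxtimes\Omega(s))$ is surjective. The map $R_s\to H^0(\OO_X(s))$ is also surjective, and therefore so is $R_s\to H^0(\OO_Y(s))$. This shows that $H^1_\m(M)=0$.

Now let $2\le j<d$, so that $H^j_\m(M)_s=H^{j-1}(\OO_Y(s))$ with $0<j-1<2N-2$. In this range $H^{j-1}(\OO_X(s))=0$. The group $H^i(\Omega(s))$ is nonzero only in the following cases:
\[
i=0\text{ and }s\ge2;\qquad i=1\text{ and }s=0;\qquad i=N-1\text{ and }s\le1-N.
\]
By the K\"unneth formula and \eqref{eq:conormal}, the group $H^{j-1}(\OO_Y(s))$ can be nonzero only when $j=3$ and $s=0$. As $N\ne3$, the lemma follows.
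\end{proof}

The characteristic enters only in the next lemma.

\begin{lemma}\label{lem:socle}
There is an element $\eta\in H^d_\m(M)_{-N}$ such that $\m\eta=0$ and the image of $\eta$ in $H^d_\m(R/P)$ is nonzero.
\end{lemma}

\begin{proof}
For nonempty subsets $S,T\subseteq\{1,\dots,N\}$, the open set on which $u_i\ne0$ for $i\in S$ and $v_j\neq0$ for $j\in T$ is affine. It is obtained by inverting the $x_{ij}$ with $(i,j)\in S\times T$. These sets form the double \v Cech complex of the covers $\{u_i\ne0\}$ and $\{v_j\ne0\}$, which computes the cohomology of quasi-coherent sheaves on $Y$ and has length $2N-2$.

Let $R'=\K[x_{ij}^{\pm1}]$, and write $x^E$ for the Laurent monomial with exponent matrix $E$. Let $W\subseteq R'$ be the span of those $x^E$ for which some row or some column of $E$ is nonnegative. The last cohomology group of the double complex gives
\[
H^d_\m(M)=R'/(P^2R'+W)\qquad\text{and}\qquad H^d_\m(R/P)=R'/(PR'+W),
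\]
and the natural map between them is the projection. Note that $x^Z-1\in PR'$ whenever all row sums and column sums of $Z$ are zero.

Let $\mathbb I$ be the identity matrix and $\mathbb J$ the all-ones matrix. Put $E=(N-1)\mathbb I-\mathbb J$, and let $\eta$ be the class of $x^E$. All row sums and column sums of $E$ equal $-1$. So $\eta$ has degree $-N$, and $x^E$ maps to $(u_1\cdots u_Nv_1\cdots v_N)^{-1}$ in $R'/PR'$. Every monomial in the image of $W$ has a nonnegative exponent in some $u_i$ or $v_j$. Hence the image of $\eta$ in $H^d_\m(R/P)$ is nonzero.

It remains to show that $x_{ij}\eta=0$ for all $i,j$. Choose a permutation matrix $\Pi$ with $\Pi_{ij}=0$. Let $E_{ij}$ denote the matrix unit, and set
\[
F=(N-1)\Pi-\mathbb J+E_{ij}.
\]
Then $x_{ij}x^E=x^Fw^{N-1}$, where $w=x^{\mathbb I-\Pi}\in1+PR'$. Since $p\mid N-1$, we have
\[
w^{N-1}-1=\big(w^{(N-1)/p}-1\big)^p\in P^2R'.
\]
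Thus $x_{ij}\eta$ is the class of $x^F$.

The $(i,j)$ entry of $F$, the sum of its $i$th row, and the sum of its $j$th column are all zero. Fix $i'\ne i$ and $j'\ne j$. Let $Z_1$ be the matrix whose $i$th row is the $i$th row of $F$, whose $i'$th row is the negative of that row, and whose other rows are zero. Define $Z_2$ in the same way, using the columns $j$ and $j'$. Both matrices have zero row sums and zero column sums. Moreover, the $j$th column of $Z_1$ and the $i$th row of $Z_2$ are zero. From $x^F(1-x^{-Z_1})(1-x^{-Z_2})\in P^2R'$, we get
\[
x^F\equiv x^{F-Z_1}+x^{F-Z_2}-x^{F-Z_1-Z_2}\pmod{P^2R'}.
\]
The matrices $F-Z_1$ and $F-Z_1-Z_2$ have zero $i$th row, and $F-Z_2$ has zero $j$th column. So the right-hand side lies in $W$, and $x_{ij}\eta=0$.
\end{proof}

\begin{proposition}\label{prop:not-tor}
The inclusion $\ov{P^2}\subseteq P$ is not Tor-vanishing.
\end{proposition}

\begin{proof}
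Consider the spectral sequence of graded modules
\[
E_2^{r,j}=\Ext^r_R\big(\K,H^j_\m(M)\big)\Longrightarrow\Ext^{r+j}_R(\K,M).
\]
The element $\eta$ of Lemma \ref{lem:socle} lies in the degree $-N$ part of $E_2^{0,d}$. For $r\ge2$, the differential leaving $E_r^{0,d}$ has target $E_r^{r,j}$, where $j=d-r+1=2N-r$. Computing $\Ext$ with the Koszul complex, we see that the degree $-N$ part of this target is a subquotient of a direct sum of copies of
\[
H^j_\m(M)_{r-N}=H^j_\m(M)_{N-j}.
\]
This vanishes by Lemma \ref{lem:intermediate}. Hence $\eta$ lies in the image of the edge map
\[
\Ext^d_R(\K,M)\to\Hom_R\big(\K,H^d_\m(M)\big).
\]
The edge map is natural in $M$, and $\eta$ has a nonzero image in $H^d_\m(R/P)$. It follows that $\Ext^d_R(\K,M)\to\Ext^d_R(\K,R/P)$ is nonzero.

By the self-duality of the Koszul complex, the map $H_c(M)\to H_c(R/P)$ is nonzero for $c=N^2-d=(N-1)^2\geq 1$. By Lemma \ref{lem:L}, this map factors through $H_c(R/\ov{P^2})$.
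\end{proof}

We now pass to a mixed sum to obtain the main theorem of this section.

\begin{theorem}\label{thm:segre}
Let $\chara\K=p>0$, and let $N\ge4$ satisfy $N\equiv1\pmod p$. Let $Q$ be the ideal of the Segre variety $\PP^{N-1}\times\PP^{N-1}$, embedded in a hyperplane of $\PP^{N^2}$. Then $\ov{Q^2}$ is not Golod.
\end{theorem}

\begin{proof}
We have $Q=P+(t)\subseteq R[t]$. Since $\ov P=P$, Corollary \ref{cor:expansion} gives $\ov{Q^2}=\ov{P^2}+tP+(t^2)$. In particular,
\[
\ov{P^2}+(t^2)\subseteq\ov{Q^2}\subseteq P+(t^2).
\]
The inclusion $\ov{P^2}\subseteq P$ is not Tor-vanishing by Proposition \ref{prop:not-tor}, and neither is the identity map of $(t^2)\subseteq\K[t]$. The theorem follows from Lemma \ref{lem:obstruction}.
\end{proof}

\begin{remark}
Theorems \ref{thm:huneke} and \ref{thm:segre} show that $\ov{I^2}$ is Golod for all nonzero proper homogeneous ideals $I$ in all polynomial rings over $\K$ if and only if $\chara\K=0$. Our arguments do not decide whether $\ov{I^k}$ is always Golod for a fixed $k\ge3$ in positive characteristic. They also do not cover non-homogeneous ideals of regular local rings of characteristic zero, because Lemma \ref{lem:criteria} requires a grading.
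\end{remark}

\begin{thebibliography}{99}

\bibitem{AM}
R.~Ahangari Maleki.
\newblock The Golod property for powers of ideals and Koszul ideals.
\newblock {\em J. Pure Appl. Algebra}, 223:605--618, 2019.

\bibitem{Av}
L.~L. Avramov.
\newblock Infinite free resolutions.
\newblock In {\em Six lectures on commutative algebra}, volume 166 of {\em Progr. Math.}, pages 1--118. Birkh\"auser, 1998.

\bibitem{BH}
A.~Banerjee and H.~T. H\`a.
\newblock Integral closures of powers of sums of ideals.
\newblock {\em J. Algebraic Combin.}, 58:307--323, 2023.

\bibitem{BDHM}
S.~Bisui, S.~Das, H.~T. H\`a, and J.~Monta\~no.
\newblock Rational powers, invariant ideals, and the summation formula.
\newblock arXiv preprint, 2024.

\bibitem{BCD}
B.~Briggs, T.~Chau, and A.~De Stefani.
\newblock Golod ideals in combinatorial commutative algebra.
\newblock arXiv:2605.19973, 2026.

\bibitem{CDRS}
T.~Chau, K.~K. Das, A.~Roy, and K.~Saha.
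\newblock Admissible set and squarefree-power-like function with applications to squarefree symbolic powers.
\newblock arXiv preprint, October 2025.

\bibitem{DS}
A.~De Stefani.
\newblock Products of ideals may not be Golod.
\newblock {\em J. Pure Appl. Algebra}, 220:2289--2306, 2016.

\bibitem{DNS}
H.~V. Do, H.~D. Nguyen, and S.~A. Seyed Fakhari.
\newblock On the ordinary and symbolic powers of fiber products.
\newblock arXiv:2409.17551, 2024.

\bibitem{HNTT}
H.~T. H\`a, H.~D. Nguyen, N.~V. Trung, and T.~N. Trung.
\newblock Symbolic powers of sums of ideals.
\newblock {\em Math. Z.}, 294:1499--1520, 2020.

\bibitem{HM}
J.~Herzog and R.~Ahangari Maleki.
\newblock Koszul cycles and Golod rings.
\newblock {\em Manuscripta Math.}, 157:483--495, 2018.

\bibitem{HH}
J.~Herzog and C.~Huneke.
\newblock Ordinary and symbolic powers are Golod.
\newblock {\em Adv. Math.}, 246:89--99, 2013.

\bibitem{HWY}
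J.~Herzog, V.~Welker, and S.~Yassemi.
\newblock Homology of powers of ideals: Artin--Rees numbers of syzygies and the Golod property.
\newblock arXiv:1108.5862, 2011.

\bibitem{Ka}
H.~Kawanoue.
\newblock Toward resolution of singularities over a field of positive characteristic, Part I.
\newblock {\em Publ. Res. Inst. Math. Sci.}, 43:819--909, 2007.

\bibitem{LV}
D.~Limbu and A.~Vraciu.
\newblock Golod thresholds of ideals and products of ideals in dimension 3.
\newblock arXiv:2611.14876, 2026.

\bibitem{MT}
D.~H. Mau and T.~N. Trung.
\newblock Stability of associated primes and depth of integral closures of powers of edge ideals.
\newblock arXiv preprint, 2021.

\bibitem{MP}
J.~McCullough and I.~Peeva.
\newblock Infinite graded free resolutions.
\newblock In {\em Commutative algebra and noncommutative algebraic geometry, Vol.~I}, volume 67 of {\em Math. Sci. Res. Inst. Publ.}, pages 215--257. Cambridge University Press, 2015.

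\bibitem{NV}
H.~D. Nguyen and T.~Vu.
\newblock Powers of sums and their homological invariants.
\newblock {\em J. Pure Appl. Algebra}, 223:3081--3111, 2019.

\bibitem{Se}
A.~Seidenberg.
\newblock Derivations and integral closure.
\newblock {\em Pacific J. Math.}, 16:167--173, 1966.

\bibitem{SH}
I.~Swanson and C.~Huneke.
\newblock {\em Integral closure of ideals, rings, and modules}, volume 336 of {\em London Math. Soc. Lecture Note Ser.}
\newblock Cambridge University Press, 2006.

\bibitem{Vi}
O.~Villamayor.
\newblock Rees algebras on smooth schemes: integral closure and higher differential operators.
\newblock {\em Rev. Mat. Iberoam.}, 24:213--242, 2008.

\end{thebibliography}

\end{document}
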